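# Ramification of the tangent map for minimal rational curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a complete family of immersed rational curves through a point, a general member has no conjugate point. It follows that the tangent map at a general point of a uniruled projective manifold is an immersion in codimension one, unless some minimal rational curve through that point has a cusp. Under the same proviso we obtain sharp bounds for all its degeneracy loci, with an application to the Gauss map of the variety of minimal rational tangents.

## §1. Introduction

Let $X$ be a complex projective manifold of dimension $n\ge 2$, and let $\mu$ be the evaluation morphism of the universal family over $\mathrm{RatCurves}^n(X)$ ([Ko]). A point $y\in\mu^{-1}(x)$ gives a morphism $f_y:\mathbb P^1\to X$, birational onto its image, with a marked point $o$ sent to $x$. We call $y$ *immersed* if $df_y$ vanishes nowhere, and *cuspidal* otherwise. An immersed curve may have nodes, even at $x$.

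Let $\mathcal K$ be a *minimal component*: a dominating component of $\mathrm{RatCurves}^n(X)$ whose space $\mathcal K_x\subset\mu^{-1}(x)$ of members through a general point $x$ is projective. Then $\mathcal K_x$ is smooth, of pure dimension $p$, say. The direction of $df_y(o)$ defines the *tangent map*
$$\tau_x:\mathcal K_x\to\mathbb PT_x(X),$$
whose image $\mathcal C_x$ is the *variety of minimal rational tangents*. Kebekus proved that $\tau_x$ is a finite morphism ([Ke, Theorem 3.4]). Hwang and Mok proved that it is birational onto $\mathcal C_x$ ([HM, Theorem 1]). So the normalization of $\mathcal C_x$ is smooth.

This leaves open which singularities $\mathcal C_x$ can have. The tangent map need not be an embedding, by examples of Hwang–Kim [HK] and Casagrande–Druel [CD]. Put
$$\Sigma_k=\{y\in\mathcal K_x:\ \dim\ker (d\tau_x)_y\ge k\},\qquad k\ge1 .$$
Finiteness of $\tau_x$ gives $\operatorname{codim}\Sigma_k\ge k$. This bound and birationality still allow $\mathcal C_x$ to have a cuspidal edge, as a tangent developable does. Our main result says that the bound can be attained only if one of the curves has a cusp.

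**Theorem 1.** *Let $\mathcal K$ be a minimal component on a projective manifold and let $x$ be a general point. Every irreducible component of $\Sigma_k$ either has codimension at least $k+1$ in $\mathcal K_x$ or contains a cuspidal curve. In particular, if all members of $\mathcal K_x$ are immersed, then $\tau_x$ is an immersion outside a subset of codimension at least $2$.*

If $y$ is cuspidal, then $f_y^*T(X)$ has a summand of degree at least $3$. When there are no such summands, the bound improves.

**Theorem 2.** *Suppose that for every $y\in\mathcal K_x$ all summands of $f_y^*T(X)$ have degree at most $2$. Then $\operatorname{codim}\Sigma_k\ge 2k$.*

Neither bound can be raised.

**Theorem 3.** *For every $k\ge1$ there is a minimal component for which all members of $\mathcal K_x$ are smooth and $\Sigma_k$ has a component of codimension $k+1$. There is also one which satisfies the hypothesis of Theorem 2 and for which $\Sigma_k$ has a component of codimension $2k$.*

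Theorem 1 comes from an infinitesimal form of bend-and-break. For immersed $y$, let $N_y=f_y^*T(X)/T(\mathbb P^1)$. A tangent vector $v$ to $\mu^{-1}(x)$ at $y$ determines an infinitesimal deformation $J_v\in H^0(\mathbb P^1,N_y(-o))$, its *Jacobi field*. A zero of $J_v$, as a section of $N_y(-o)$, is the analogue of a point conjugate to $x$.

**Theorem 4.** *Let $x\in X$ be any point and let $Y\subset\mu^{-1}(x)$ be any irreducible projective variety whose points are all immersed. For general $y\in Y$ and every non-zero $v\in T_y(Y)$, the section $J_v$ of $N_y(-o)$ vanishes nowhere.*

Here the curves need not be free, and $Y$ need not be a full component. Bend-and-break excludes actual deformations fixing two points. Theorem 4 excludes first-order ones, even when the second point moves with $y$.

We give two applications. The proof of birationality in [HM] goes through the fibers of the Gauss map of $\mathcal C_x$, and Theorem 1 restricts these fibers.

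**Corollary 1.** *Suppose all members of $\mathcal K_x$ are immersed. Let $M$ be a component of $\mathcal K_x$ with non-linear image, and let $\gamma$ be the Gauss map of $\tau_x(M)$, viewed as a rational map on $M$.*

(i) *If $\gamma$ is not generically finite, the closure of its general fiber meets the indeterminacy locus of $\gamma$.*

(ii) *If $p\ge2$, the image of $\gamma$ has dimension at least $2$. In particular, $\gamma$ is generically finite when $p=2$.*

**Corollary 2.** *If some point of $X$ lies on a projective $(n-1)$-dimensional family of immersed rational curves, then $X\cong\mathbb P^n$ and the curves are lines.*

At a general point, Corollary 2 is a case of the theorem of Cho, Miyaoka and Shepherd-Barron [CMS], which needs no assumption on cusps. Kachi and Kollár [KK] treat curves smooth at the given point. Our proof uses neither result.

The alternative in Theorem 1 is a real limitation of this paper. Kebekus showed that all members of $\mathcal K_x$ are immersed at $x$, and that the singular members form a subset of dimension at most one ([Ke, Theorem 3.3]). We know no example of a cuspidal member, but we have not been able to exclude one.

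**Question.** *Is every minimal rational curve through a general point immersed?*

The proofs use Bott's vanishing argument [Bo], in the form for Atiyah classes [At]. The new observation is that a conjugate point produces a partial connection on the ample line bundle $\tau_x^*\mathcal O(1)$. This is explained in Section 2, where Theorem 4 is proved. Theorems 1 and 2 are proved in Section 3, and Theorem 3 and the corollaries in Section 4.

## §2. Partial connections on families of rational curves

A line bundle $L$ on a complex manifold $W$ has an *Atiyah class* $a(L)\in H^1(W,\Omega_W)$, represented by the logarithmic differentials of its transition functions. It is additive and compatible with pull-backs. On a projective manifold it is a non-zero constant multiple of $c_1(L)$. If $D\subset W$ is a smooth divisor, then $a(\mathcal O(D))$ maps to zero in $H^1(W,\Omega_W(\log D))$, since its cocycle is the coboundary of the logarithmic differentials of local equations of $D$.

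Let $g:B\to M$ be a morphism of connected projective manifolds, let $\psi$ be a line bundle on $M$, and let $\varphi:\mathcal V\to g^*T(M)$ be a homomorphism of vector bundles. We say that $\psi$ *has a connection along $\varphi$* if $a(\psi)$ is killed by
$$H^1(M,\Omega_M)\longrightarrow H^1(B,g^*\Omega_M)\xrightarrow{\ \varphi^*\ }H^1(B,\mathcal V^*).$$
The following lemma is Bott's argument. It requires no integrability.

**Lemma 1.** *Suppose that $\varphi$ is injective on every fiber, that $\psi$ has a connection along $\varphi$, and that $(g^*\psi)^{\dim B}\neq0$. Then*
$$\dim B\le\dim M-\operatorname{rank}\mathcal V .$$

*Proof.* Let $\mathcal V^\perp\subset g^*\Omega_M$ be the annihilator of $\mathcal V$, and put $r=\dim B$. The sequence $0\to\mathcal V^\perp\to g^*\Omega_M\to\mathcal V^*\to0$ is exact. Hence $a(g^*\psi)$ is the image of a class in $H^1(B,\mathcal V^\perp)$. Its $r$-th power therefore comes from $H^r(B,\bigwedge^r\mathcal V^\perp)$. This power is non-zero, so $r\le\operatorname{rank}\mathcal V^\perp$. ∎

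For the rest of this section, fix a $\mathbb P^1$-bundle $\rho:U\to M$ over a connected projective manifold, a section $S\subset U$, and a morphism $\mu:U\to X$. We assume that $\mu(S)=\{x\}$ and that $\mu$ is an immersion on every fiber of $\rho$. Write $T_\rho$ for the relative tangent bundle, and put
$$\psi=\mathcal O(-S)|_S,\qquad N=\mu^*T(X)/T_\rho .$$
Then $N$ is locally free. We regard $\psi$ as a line bundle on $M$. The tangent map $\tau:M\to\mathbb PT_x(X)$ is a morphism with $\tau^*\mathcal O(1)=\psi$.

Let $\Theta$ be the dual of $\Omega_U(\log S)$. It fits into the exact sequence
$$0\to T_\rho(-S)\to\Theta\to\rho^*T(M)\to0 .$$
Near a point of $S$, choose coordinates $t_i$ on $M$ and a fiber coordinate $s$ with $S=\{s=0\}$. In coordinates centered at $x$ we have $\mu=s\,h(s,t)$ with $h(0,t)\ne0$. Thus
$$d\mu(s\partial_s)=s\,(h+s\,\partial_sh),\qquad d\mu(\partial_{t_i})=s\,\partial_{t_i}h .$$
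So $d\mu:\Theta\to\mu^*T(X)$ factors through a homomorphism
$$\delta:\Theta\to\mu^*T(X)(-S).$$
Since the fibers are immersed, $\delta$ embeds $T_\rho(-S)$ as a subbundle. On the quotients it induces
$$\Phi:\rho^*T(M)\to N(-S).$$
For $v\in T_y(M)$, the section $\Phi(v)$ over $\rho^{-1}(y)$ is the Jacobi field $J_v$. From $\tau(t)=[h(0,t)]$ we get
$$d\tau(v)=J_v(o). \tag{1}$$

**Proposition 1.** *Let $z:B\to U$ be a morphism from a connected projective manifold, and put $g=\rho\circ z$. If $\varphi:\mathcal V\to g^*T(M)$ satisfies $z^*\Phi\circ\varphi=0$, then $\psi$ has a connection along $\varphi$.*

*Proof.* Take a local lift of $\varphi$ to $z^*\Theta$. By assumption, its composite with $z^*\delta$ takes values in the subbundle $z^*T_\rho(-S)$. Subtracting this composite gives a lift killed by $z^*\delta$, and such a lift is unique. Hence $\varphi$ has a global lift
$$\tilde\varphi:\mathcal V\to z^*\Theta\qquad\text{with}\qquad z^*\delta\circ\tilde\varphi=0 .$$
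In particular, the composite $\mathcal V\to z^*\Theta\to z^*\mu^*T(X)$ is zero.

Let $L$ be an ample line bundle on $X$, and let $m>0$ be the degree of $\mu^*L$ on the fibers of $\rho$. The bundle $\mu^*L(-mS)$ is pulled back from $M$. Restricting it to $S$, we find
$$\mu^*L\cong\mathcal O(mS)\otimes\rho^*\psi^{m}.$$
Therefore $m\,a(\rho^*\psi)$ and $a(\mu^*L)$ have the same image in $H^1(U,\Theta^*)$.

Pull this equality back by $z$ and apply $\tilde\varphi^*$. The class $a(\mu^*L)$ comes from $H^1(U,\mu^*\Omega_X)$, so it goes to zero. The other class goes to $m\,\varphi^*a(\psi)$. Thus $\varphi^*a(\psi)=0$. ∎

Because $\Theta$ is logarithmic, the proof allows $z(B)$ to meet $S$ or to lie in it.

**Proposition 2.** *Suppose $\psi^{\dim M}\ne0$. For general $y\in M$, the homomorphism $\Phi$ is injective at every point of $\rho^{-1}(y)$.*

*Proof.* Let $Z\subset\mathbb P(\rho^*T(M))$ be the closed set of lines killed by $\Phi$. If the assertion fails, then $Z$ dominates $M$. Choose an irreducible subvariety of $Z$ which is surjective and generically finite over $M$, and let $B$ be a desingularization of it.

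We obtain a morphism $z:B\to U$ and a tautological line subbundle $\mathcal V\subset g^*T(M)$ killed by $z^*\Phi$. By Proposition 1, $\psi$ has a connection along $\mathcal V$. Since $g$ is generically finite, $(g^*\psi)^{\dim B}\ne0$. Lemma 1 gives $\dim M=\dim B\le\dim M-1$, which is absurd. ∎

*Proof of Theorem 4.* The universal family pulls back to a $\mathbb P^1$-bundle over $Y$ with a section contracted to $x$. The tangent map is a morphism on $Y$, because all members are immersed. We claim that it is finite.

Take an irreducible curve in $Y$ and the ruled surface over its normalization. Only finitely many points of $\mu^{-1}(x)$ give the same curve in $X$, so this surface has two-dimensional image. By the Hodge index theorem, the contracted section has negative self-intersection. Thus $\psi$ has positive degree on the curve, which proves the claim.

On a desingularization $M$ of $Y$ we therefore have $\psi^{\dim M}>0$, and Proposition 2 applies. ∎

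## §3. Degeneracy loci of the tangent map

Let $\mathcal K$ be a minimal component and $x$ a general point. All members of $\mathcal K_x$ are free ([Ko, II.3.11]). For immersed $y\in\mathcal K_x$, the deformation theory of free curves ([Ko, II.1.7, II.3.5]) shows that $v\mapsto J_v$ is an isomorphism
$$T_y(\mathcal K_x)\cong H^0(\mathbb P^1,N_y(-o)). \tag{2}$$
By (1), it identifies $\ker(d\tau_x)_y$ with $H^0(\mathbb P^1,N_y(-2o))$.

**Lemma 2.** *If $y\in\Sigma_k$ is immersed, then $\mathbb PT_y(\mathcal K_x)$ contains a $k$-dimensional projective variety of directions whose Jacobi fields have a zero.*

*Proof.* Choose a $k$-dimensional subspace $A\subset H^0(N_y(-2o))$. A product of non-zero sections of $N_y(-2o)$ and $\mathcal O(o)$ is a non-zero section of $N_y(-o)$ which has a zero. Multiplication thus defines a morphism
$$\mathbb P(A)\times\mathbb PH^0(\mathcal O(o))\longrightarrow\mathbb PT_y(\mathcal K_x).$$
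It pulls $\mathcal O(1)$ back to the ample bundle $\mathcal O(1,1)$, so it is finite. Its image has dimension $k$. ∎

*Proof of Theorem 1.* Let $Y$ be a component of $\Sigma_k$ with no cuspidal point, and let $y\in Y$ be general. Lemma 2 gives a $k$-dimensional subvariety of $\mathbb PT_y(\mathcal K_x)\cong\mathbb P^{p-1}$. In particular $p\ge k+1$, which settles the case $\dim Y=0$.

If $\dim Y>0$, Theorem 4 says that this subvariety is disjoint from the linear space $\mathbb PT_y(Y)$. Hence $k+(\dim Y-1)<p-1$, that is, $p-\dim Y\ge k+1$. ∎

For Theorem 2 we use all the conjugate points of a curve at once.

*Proof of Theorem 2.* By hypothesis and freeness, the summands of $f_y^*T(X)$ have degrees $0$, $1$ or $2$. Hence $df_y$ embeds $T(\mathbb P^1)$ as a direct summand. So every $y$ is immersed, and the summands of $N_y$ also have degrees $0$, $1$ or $2$.

Let $Y$ be a component of $\Sigma_k$. We apply Section 2 to the component $M$ of $\mathcal K_x$ containing $Y$. The $k$-dimensional subspaces of $\ker d\tau_x$ form a closed subset of the Grassmann bundle of $T(M)$, and its image in $M$ contains $Y$. We can therefore choose a projective manifold $B$, a generically finite surjection $g:B\to Y$, and a rank $k$ subbundle $\mathcal A\subset g^*T(M)$ killed by $d\tau_x$.

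Let $\pi:U_B\to B$ be the pulled-back family. We keep the letters $S$, $N$ and $\Phi$ for it, and put $\mathcal E=\pi_*\mathcal O(S)$, a bundle of rank $2$. Since $H^1(N_y(-o))=0$, base change and (2) identify $\pi_*N(-S)$ with $g^*T(M)$.

By (1), the restriction of $\Phi$ to $\pi^*\mathcal A$ vanishes along $S$. It therefore extends to a homomorphism $\pi^*\mathcal A\otimes\mathcal O(S)\to N(-S)$, whose direct image is
$$\varphi:\mathcal A\otimes\mathcal E\to g^*T(M).$$
On each fiber, $\varphi$ is a restriction of the multiplication map
$$H^0(N_y(-2o))\otimes H^0(\mathcal O(o))\to H^0(N_y(-o)).$$
This map is injective, because $N_y$ has no summand of degree greater than $2$.

Let $\mathcal L$ be the kernel of the evaluation $\pi^*\mathcal E\to\mathcal O(S)$. It is a line bundle of degree $-1$ on the fibers of $\pi$. By construction, $\Phi\circ\pi^*\varphi$ vanishes on $\pi^*\mathcal A\otimes\mathcal L$. Proposition 1, applied to $U_B\to U$, shows that $\varphi^*a(\psi)$ lies in the kernel of
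$$H^1(B,\mathcal A^*\otimes\mathcal E^*)\longrightarrow H^1(U_B,\pi^*\mathcal A^*\otimes\mathcal L^*).$$
This map is an isomorphism, since $\pi_*\mathcal L^*=\mathcal E^*$ and $R^1\pi_*\mathcal L^*=0$. Hence $\psi$ has a connection along $\varphi$.

Since $\tau_x$ is finite, $\psi$ is ample on $M$, and so $(g^*\psi)^{\dim B}>0$. Lemma 1 gives $\dim Y=\dim B\le p-2k$. ∎

## §4. Examples and applications

For $e=1$, the varieties in the next proof are open parts of manifolds of the kind studied by Casagrande and Druel [CD]. For $e>1$ they are fiber products of these.

*Proof of Theorem 3.* Fix integers $e\ge1$, $a\ge2$ and $b\ge ea+1$. Choose forms $F_1,\dots,F_e$ of degree $2a$ on $\mathbb P^b$ which define smooth hypersurfaces with simple normal crossings. In the total space of $\mathcal O(a)^{\oplus 2e}$, put
$$X^\circ=\{u_iw_i=F_i,\ \ 1\le i\le e\}.$$
This variety is smooth and irreducible. Let $X$ be a smooth projective compactification of it.

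Let $\mathcal W$ be the set of curves in $X^\circ$ which are sections over lines of $\mathbb P^b$. They are smooth. They form an open subset of $\mathrm{RatCurves}^n(X)$, because lying in $X^\circ$ with degree one over $\mathbb P^b$ is an open condition.

Take a general $x\in X^\circ$, and use affine coordinates on $\mathbb P^b$ centered at its image. A member of $\mathcal W$ through $x$ has the form
$$t\mapsto\bigl(tv,\ u_i(x)P_i(t),\ w_i(x)Q_i(t)\bigr),\qquad 0\ne v\in\mathbb C^b .$$
Here $P_i$ and $Q_i$ are polynomials of degree at most $a$ with constant term $1$, subject to
$$P_i(t)Q_i(t)=F_i(tv)/F_i(0). \tag{3}$$
Give $v$ weight $1$ and the coefficients of $t^j$ weight $j$. Then (3) consists of $2ea$ weighted homogeneous equations in $b+2ea$ unknowns. If $v=0$, they force $P_i=Q_i=1$. So the set $\mathcal W_x$ of these curves is compact and finite over $\mathbb P^{b-1}$, and it has pure dimension $b-1$.

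If $\mathcal K$ is a dominating component meeting $\mathcal W$, then $\mathcal W_x\cap\mathcal K_x$ is compact and dense in $\mathcal K_x$, hence equal to it. Thus $\mathcal W_x$ is a union of spaces $\mathcal K_x$ of minimal components, each with $p=b-1$.

The conditions $P_i=Q_i$ for all $i$ add $ea$ equations. They define a non-empty subset $Y\subset\mathcal W_x$ of codimension at most $ea$. At a point of $Y$, the linearization of (3) is solved by
$$\dot v=0,\qquad \dot P_i=-\dot Q_i=t^2h_i(t),\qquad\deg h_i\le a-2 .$$
These vertical fields give $e(a-1)$ independent sections of $N_y(-2o)$. So $Y\subset\Sigma_{e(a-1)}$.

Take first $(e,a)=(1,k+1)$. Then $\Sigma_k$ has a component of codimension at most $k+1$, and equality holds by Theorem 1.

Take next $(e,a)=(k,2)$. Any homomorphism $\mathcal O(3)\to f_y^*T(X)$ projects to zero in the restriction of $T(\mathbb P^b)$ to the line. It therefore factors through the vertical bundle $\mathcal O(2)^{\oplus2e}$, and so it vanishes. Hence Theorem 2 applies, and $\Sigma_k$ has a component of codimension exactly $2k$. ∎

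*Proof of Corollary 1.* The linear forms on $T_x(X)$ generate the bundle of $1$-jets of $\psi$ on $M\setminus\Sigma_1$, and the resulting quotient defines $\gamma$. The determinant of the jet bundle is $D=K_M+(p+1)\psi$. By Theorem 1, $\Sigma_1$ has codimension at least $2$. Hence $\gamma^*\mathcal O(1)\cong D$ on the whole domain of definition of $\gamma$.

Let $F\subset M$ be the closure of a general fiber of $\gamma$, and let $d=\dim F$. Then $\tau_x(F)$ is a linear space ([GH, 2.10], [Za, I.2.3]). Since $\tau_x$ is finite and birational onto its image, it maps $F$ isomorphically onto this linear space.

(i) Suppose $d>0$ and $\gamma$ is defined along $F$. Then $F$ has trivial normal bundle, so $D|_F=\mathcal O(p-d)$. But $\gamma$ contracts $F$, so $d=p$. This makes $\tau_x(M)$ linear, a contradiction.

(ii) The map $\gamma$ is not constant. Suppose its image is a curve, so that $d=p-1>0$. By (i), $\gamma$ has a point of indeterminacy. The fiber of the graph of $\gamma$ over this point is the whole image curve, so the point lies on every general $F$. Two general fibers are thus numerically equivalent divisors which meet. Hence the normal bundle of $F$ is $\mathcal O(j)$ with $j\ge1$.

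The differential of $\tau_x$ maps this bundle non-trivially to the normal bundle of a linear space, which is a sum of copies of $\mathcal O(1)$. So $j=1$. A line $\ell\subset F$ is then very free in $M$ and satisfies $D\cdot\ell=0$. Its general deformations join two general points of $M$, and they avoid $\Sigma_1$ by [Ko, II.3.7]. They are contracted by $\gamma$, so $\gamma$ is constant, a contradiction. ∎

*Proof of Corollary 2.* Let $Y\subset\mu^{-1}(x)$ be irreducible and projective of dimension $n-1$, with all points immersed. By Theorem 4, $N_y(-o)$ is trivial for general $y$. It therefore has degree $0$ for every $y$.

Let $\tilde Y$ be the normalization of $Y$. The tangent map $\tau:\tilde Y\to\mathbb P^{n-1}$ is finite, as in the proof of Theorem 4. Suppose it is ramified along a prime divisor. Let $R\subset Y$ be the image of this divisor, and let $y\in R$ be general.

By Theorem 4 applied to $R$, the Jacobi fields from $T_y(R)$ span a trivial subbundle of rank $n-2$ in $N_y(-o)$. The quotient is a line bundle of degree $0$, so $N_y(-o)$ is trivial. Then $\mu^{-1}(x)$ is smooth of dimension $n-1$ at $y$, with tangent space $H^0(N_y(-o))$, and it coincides there with $Y$ and $\tilde Y$. By (1), $\tau$ is unramified at $y$, a contradiction.

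By purity of the branch locus, $\tau$ is étale, and hence an isomorphism. Consider the universal family $\rho:U\to\tilde Y\cong\mathbb P^{n-1}$. The sequence
$$0\to\mathcal O\to\rho_*\mathcal O(S)\to\mathcal O(-1)\to0$$
splits, so $U$ is the blow-up of $\mathbb P^n$ at a point, with exceptional divisor $S$.

Thus $\mu$ descends to a finite surjection $\mathbb P^n\to X$. The pull-back of $-K_X$ has degree $\deg N_y+2=n+1$ on lines, so this surjection is étale. Its degree divides $\chi(\mathcal O_{\mathbb P^n})=1$, so it is an isomorphism. ∎
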